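\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Claim}[2]{\par\medskip\noindent{\sc Claim #1.}\ \textsl{#2}\par\smallskip}
\newcommand{\eclaim}{\hfill$\Diamond$\par\medskip}
\newcommand{\sss}[1]{\par\medskip\noindent{\sc #1:}\ }

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\dD}{\mathbb{D}}
\newcommand{\dJ}{\mathbb{J}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\Tor}{\mathbf{T}}
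\newcommand{\bX}{\mathbf{X}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Err}{\operatorname{Err}}

\title{Linear Cellular Automata Randomize\\ Almost All Quasisturmian Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{quasisturmian measure} on $\sA^{\Z^D}$ is the law of the itinerary of a random point under a torus rotation, read through a measurable partition. Pivato asked whether any such measure is asymptotically randomized by any cellular automaton. For $\sA=\Z/p$, we show that every nontrivial linear cellular automaton, with every nontrivial partition, produces randomization for almost every rotation. For partitions of finite perimeter, and for the classical Sturmian measures, the exceptional rotations have less than full Hausdorff dimension. The proof rests on a Poisson limit law for the cells which influence a given cell at a typical large time. This law also shows that the arcs into which the automaton chops a Sturmian partition have asymptotically exponential lengths.

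\medskip
{\footnotesize\noindent
\begin{tabular}{rl}
{\bf MSC:}& 37B15 (primary), 37A50, 11K06 (secondary)\\
{\bf Keywords:}& Cellular automata, randomization, Sturmian, Poisson statistics.
\end{tabular}}
\end{abstract}

Fix a prime $p$, and put $\sA=\Z/p$ and $\Lat=\Z^D$. A \emph{linear cellular automaton} (LCA) is a map $\Phi:\sA^\Lat\to\sA^\Lat$ of the form
\[
\Phi(x)_\ell=\sum_{k\in\Lat}\varphi(k)\,x_{\ell+k},
\]
where finitely many of the coefficients $\varphi(k)\in\sA$ are nonzero. It is \emph{nontrivial} if at least two of them are. The simplest example is $1+\sigma$ on $(\Z/2)^\Z$, where $\sigma$ is the left shift. One says that $\Phi$ \emph{asymptotically randomizes} a probability measure $\mu$ if $\Phi^j\mu$ converges weak* to the uniform Bernoulli measure $\eta$, as $j\to\infty$ through a set of density one.

Miyamoto \cite{Miy} and Lind \cite{Lind} discovered this phenomenon for Bernoulli measures. It was later established for measures with summable decay of correlations \cite{FMMN}, for harmonically mixing measures \cite{PY1}, and for measures on sofic shifts \cite{PY2}. See \cite{HST} for general abelian automata, \cite{SS} for polynomial times, and \cite{Survey} for a survey. All these results draw on independence which is already present in $\mu$. So does the zero-entropy example of \cite{Piv02}, which is assembled from infinitely many independent random bits.

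Quasisturmian measures lie at the other extreme: the whole configuration is determined by one point of a torus, moving under a rotation. Hof and Knill \cite{HK} began the study of cellular automata on such configurations, and Pivato \cite{Piv05} developed it. His results point away from randomization. For almost every rotation, each LCA has arbitrarily large times at which it nearly restores or nearly annihilates the initial configuration \cite[\S13]{Piv05}. Moreover, $1+\sigma$ fails to randomize the codings by intervals of a comeager set of circle rotations \cite[\S15]{Piv05}. Two questions remain.
\begin{itemize}
\item Can a cellular automaton asymptotically randomize a quasisturmian measure at all? This is the closing question of \cite{Piv05}, and we know of no earlier example.
\item Iteration chops the generating partition into many pieces \cite{HK}, which are counted in \cite[\S5]{Piv05}. How are these pieces distributed?
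\end{itemize}
We show that randomization is the rule. \emph{Every nontrivial LCA randomizes the coding of almost every rotation through any given nontrivial partition}, in every lattice dimension and on every torus. In particular, $1+\sigma$ carries almost every Sturmian sequence to configurations whose word frequencies approach those of fair coin tossing.

The idea is to move the initial point of the torus very slightly. This changes only a few of the cells on which a given output depends, and we prove that these changes obey a Poisson law. Averaging over the rotation gives their pair correlations, much as in the metric theory of sequences modulo one \cite{RS,ALL}. That theory also gives higher correlations for lacunary sequences \cite{RZ}, but our sets of cells have polynomial growth, and we do not compute their higher correlations directly. Instead we observe that the digits of a random time form an exchangeable product structure, and that in such a structure the pair correlations force the full Poisson law.

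In \S\ref{S:prelim} we fix notation. In \S\ref{S:main} we state the randomization theorem (Theorem \ref{T:main}) and deduce it from the Poisson law (Theorem \ref{T:poisson}). In \S\ref{S:sturm} we treat classical Sturmian shifts, and answer the second question for them (Theorem \ref{T:sturm}). The next three sections are auxiliary: \S\ref{S:digits} describes the powers of an LCA, \S\ref{S:pair} estimates pair correlations, and \S\ref{S:array} proves a Poisson limit theorem for exchangeable arrays. They are combined in \S\ref{S:proof} to prove Theorem \ref{T:poisson}.

\section{Preliminaries and Notation}\label{S:prelim}

We write $\sA^\times=\sA\setminus\{0\}$ and $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$. The norm on $\Lat$ is the maximum norm, and $\dim$ is Hausdorff dimension.

A sequence \emph{converges in density} if it converges along a subset of $\N$ of density one. We use two standard facts. First, for any integer $Q\ge2$, a bounded sequence $(c_n)$ tends to $0$ in density if and only if $Q^{-m}\sum_{n<Q^m}|c_n|^2\to0$. Second, countably many sequences which converge in density do so along a common set of density one.

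\sss{Quasisturmian measures}
Let $\Tor=(\R/\Z)^K$, with Lebesgue measure $\lambda$, and let $|y|$ be the distance from $y\in\Tor$ to $0$. A \emph{rotation} is a tuple $\alpha=(\alpha_1,\dots,\alpha_D)\in\Tor^D$, and we put $\ell\cdot\alpha=\ell_1\alpha_1+\dots+\ell_D\alpha_D$ for $\ell\in\Lat$. A \emph{partition} is a measurable map $\sP:\Tor\to\sA$. It is \emph{nontrivial} if it is not almost everywhere constant. Define $\sP_\alpha:\Tor\to\sA^\Lat$ by
\[
\sP_\alpha(t)_\ell=\sP(t+\ell\cdot\alpha).
\]
The \emph{quasisturmian measure} $\mu_{\alpha,\sP}$ is the image of $\lambda$ under $\sP_\alpha$. (In \cite{Piv05} the map $\ell\mapsto\ell\cdot\alpha$ is required to be injective with dense image. This holds for almost every $\alpha$.)

A measurable function $Z$ on $\Tor$ with finitely many values has \emph{perimeter at most $C$} if
\[
\lambda\{t: Z(t+y)\ne Z(t)\}\le C|y|\qquad\text{for all }y\in\Tor .
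\]
Partitions into finitely many intervals, polytopes or smoothly bounded regions have finite perimeter.

\sss{Characters}
We identify a finitely supported function $f:\Lat\to\sA$ with the Laurent polynomial $\sum_\ell f(\ell)u^\ell$ in $u=(u_1,\dots,u_D)$. The characters of $\sA^\Lat$ are the functions $\chi_f(x)=\ee\big(\frac1p\sum_\ell f(\ell)x_\ell\big)$, and $\chi_f\circ\Phi=\chi_{f\varphi}$. The indicator of any cylinder set is a finite linear combination of characters, and $\int\chi_f\,d\eta=0$ when $f\neq0$.

Throughout, $\Phi$ is a nontrivial LCA with polynomial $\varphi$. Given $f\ne0$, we write
\[
f_n=f\varphi^n,\qquad S_n=\supp f_n,\qquad M_n=|S_n| .
\]
Thus $S_n$ is the set of cells on which $\chi_f\circ\Phi^n$ depends. It is known that $M_n\to\infty$ in density \cite{PY1}; this also follows from (\ref{E:regular}) below.

\section{Asymptotic Randomization}\label{S:main}

Our main result is the following.

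\begin{thm}\label{T:main}
Let $\Phi$ be a nontrivial LCA on $\sA^\Lat$, and let $\sP:\Tor\to\sA$ be a nontrivial measurable partition. There is a null set $\bX\subset\Tor^D$ such that, for every $\alpha\notin\bX$:
\begin{itemize}
\item[\bf(a)] $\Phi$ asymptotically randomizes $\mu_{\alpha,\sP}$. In fact, there is a set $\dJ\subset\N$ of density one such that, for every measurable $U\subset\Tor$ and every cylinder set $C$,
\[
\lim_{\dJ\ni j\to\infty}\lambda\{t\in U:\ \Phi^j(\sP_\alpha(t))\in C\}=\lambda(U)\,\eta(C).
\]
\item[\bf(b)] For every cylinder set $C$, the time averages $\frac1N\sum_{n<N}\one_C\circ\Phi^n$ converge to $\eta(C)$ in $L^2(\mu_{\alpha,\sP})$.
\end{itemize}
If $\sP$ has finite perimeter, then we can take $\dim\bX\le DK-\delta$, where $\delta>0$ depends only on $\Phi$.
\end{thm}

Both nontriviality hypotheses are clearly necessary. By the results of \cite{Piv05} recalled above, one cannot dispense with the exceptional times or with the exceptional rotations.

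To prove Theorem \ref{T:main}, we use a limit law for rare events. A \emph{sparse family} is a sequence of measurable functions $Z_M:\Tor\to\sA$ $(M\ge1)$ such that
\[
\Lambda:=\sup_M\ M\cdot\lambda\{Z_M\ne0\}<\infty .
\]
A \emph{weight} is a function $\theta:\sA\to\mathbb C$ with $|\theta|\le1$ and $\theta(0)=1$.

\begin{thm}\label{T:poisson}
Let $f\ne0$, and let $(Z_M)$ be a sparse family. There is a null set $\bX\subset\Tor^D$ such that, for every $\alpha\notin\bX$ and every weight $\theta$, the difference
\[
\Delta_n:=\int_\Tor\prod_{\ell\in S_n}\theta\big(f_n(\ell)Z_{M_n}(t+\ell\cdot\alpha)\big)\,dt\ -\ \exp\Big(\sum_{\ell\in S_n}\int_\Tor\big[\theta\big(f_n(\ell)Z_{M_n}(t)\big)-1\big]\,dt\Big)
\]
tends to $0$ in density. If the $Z_M$ have uniformly bounded perimeter, then we can take $\dim\bX\le DK-\delta$, where $\delta>0$ depends only on $\Phi$.
\end{thm}

In other words, the variables $Z_{M_n}(t+\ell\cdot\alpha)$, for $\ell\in S_n$, behave in this product as if they were independent. Theorem \ref{T:poisson} is proved in \S\ref{S:proof}. In the argument below it takes the place of the independent `copying errors' of \cite{Piv02}.

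\begin{proof}[Proof of Theorem \ref{T:main}]
Let $d(y)=\lambda\{t:\sP(t+y)\ne\sP(t)\}$. This function is continuous, even and subadditive. It is not identically zero, because $\sP$ is nontrivial. By subadditivity, there is a coordinate vector $y_0\in\R^K$ such that $s\mapsto d(sy_0)$ does not vanish identically on any interval $[0,s_0]$ with $s_0>0$.

Fix $J\ge2$. For $1\le k\le J$ and all large $M$, let $y_k(M)=sy_0$, where $s>0$ is the least number with $d(sy_0)=kJ/M$. For the remaining $M$, let $y_k(M)=0$. Then $y_k(M)\to0$ as $M\to\infty$. For $k\neq k'$, define
\[
Z^{k,k'}_M(t)=\sP(t+y_k(M))-\sP(t+y_{k'}(M)).
\]
Subadditivity gives, for large $M$,
\begin{equation}\label{E:size}
J\ \le\ M\cdot\lambda\{Z_M^{k,k'}\ne0\}\ \le\ 2J^2 .
\end{equation}
So this is a sparse family. Its perimeters are at most twice that of $\sP$. Let $\bX$ be the union of the exceptional sets of Theorem \ref{T:poisson} over all $f\ne0$, $J$, $k$ and $k'$. This union is countable, so $\bX$ has the required size.

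{\bf(a)} Let $\alpha\notin\bX$ and $\theta(c)=\ee(c/p)$. Choose a set $\dJ$ of density one along which all the corresponding sequences $\Delta_n$ tend to $0$, and along which $M_n\to\infty$ for every $f\ne0$. Fix $f\ne 0$, write $y_k=y_k(M_n)$, and let
\[
G_n(t)=\chi_f\big(\Phi^n\sP_\alpha(t)\big)=\prod_{\ell\in S_n}\theta\big(f_n(\ell)\,\sP(t+\ell\cdot\alpha)\big).
\]
For the family $Z^{k,k'}$, the first term of $\Delta_n$ equals $\int G_n(t+y_k)\overline{G_n(t+y_{k'})}\,dt$. By (\ref{E:size}), the second term has modulus at most $\exp(-c_pJ)$ when $M_n$ is large, where $c_p=1-\cos(2\pi/p)$. Hence $\widetilde G_n:=\frac1J\sum_kG_n(\cdot+y_k)$ satisfies
\[
\limsup_{\dJ\ni n\to\infty}\|\widetilde G_n\|_2^2\ \le\ \frac1J+\exp(-c_pJ).
\]
Since $\int_UG_n=\int_{U-y_k}G_n(\cdot+y_k)$ for each $k$, we have
\[
\Big|\int_UG_n\,d\lambda\Big|\ \le\ \|\widetilde G_n\|_2+\max_k\lambda\big(U\triangle(U-y_k)\big).
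\]
The last term tends to $0$ along $\dJ$, and $J$ is arbitrary. So $\int_UG_n\to0$ along $\dJ$. This holds for every nontrivial character, which proves (a).

{\bf(b)} For $k\ge1$ we have $\int G_{n+k}\overline{G_n}\,d\lambda=\int\chi_{f'}\circ\Phi^n\,d\mu_{\alpha,\sP}$, where $f'=f\cdot(\varphi^k-1)$. Here $f'\ne0$, because $\varphi$ is not a monomial. By (a), these correlations tend to $0$ in density as $n\to\infty$. The van der Corput lemma now gives $\|\frac1N\sum_{n<N}G_n\|_2\to0$.
\end{proof}

\section{Sturmian Shifts and Chopping}\label{S:sturm}

Let $D=K=1$. For irrational $\alpha\in(0,1)$ and $t\in\R/\Z$, define a sequence of $0$s and $1$s in $\sA^\Z$ by
\[
\mathbf s(t)_\ell=\lfloor t+(\ell+1)\alpha\rfloor-\lfloor t+\ell\alpha\rfloor .
\]
These sequences generate the \emph{Sturmian shift} of slope $\alpha$. Its unique invariant measure $\mu_\alpha$ is the law of $\mathbf s(t)$. After $n$ steps, the generating partition has become $t\mapsto\Phi^n(\mathbf s(t))_0$. Let $\mathcal I_n$ be the set of maximal arcs on which this function is constant.

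\begin{thm}\label{T:sturm}
Let $\Phi$ be a nontrivial LCA on $\sA^\Z$. For all $\alpha$ outside a set of Hausdorff dimension less than $1$, there is a set $\dJ\subset\N$ of density one with the following properties.
\begin{itemize}
\item[\bf(a)] $\Phi^j\mu_\alpha\to\eta$ along $\dJ$. Equivalently, for \emph{every} sequence $x$ in the Sturmian shift, the frequency in $\Phi^j(x)$ of each word of length $k$ tends to $p^{-k}$ along $\dJ$.
\item[\bf(b)] The normalized arc lengths are asymptotically exponential. That is, for every $s>0$,
\[
\lim_{\dJ\ni j\to\infty}\ \frac{\#\{I\in\mathcal I_j:\ \lambda(I)>s/|\mathcal I_j|\}}{|\mathcal I_j|}=\exp(-s).
\]
\end{itemize}
For $p=2$ and $\Phi=1+\sigma$, the slopes for which {\rm(a)} fails form a set of dimension at least $2/3$.
\end{thm}

\begin{proof}
{\bf(a)} The Sturmian partition varies with $\alpha$, so we pass to a fixed one. Let $\sP(t)=\lfloor pt\rfloor\bmod p$. Then $(\sigma-1)\,\sP_{\alpha/p}(t)=\mathbf s(pt)$, so $\mu_\alpha$ is the image of $\mu_{\alpha/p,\sP}$ under $\sigma-1$. This map is continuous, commutes with $\Phi$, and preserves $\eta$. So Theorem \ref{T:main} gives the first statement. The second is equivalent to it by unique ergodicity.

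{\bf(b)} Let $f=u-1$. Then $\Phi^n(\mathbf s(t))_0=\sum_{\ell}f_n(\ell)\lfloor t+\ell\alpha\rfloor$, which jumps exactly at the $M_n$ distinct points $-\ell\alpha$, $\ell\in S_n$. Thus $|\mathcal I_n|=M_n$. For rational $s>0$, apply Theorem \ref{T:poisson} with $\theta=\one_{\{0\}}$, and with $Z_M$ the indicator of $[-s/M,0]$ for $M>s$. The first term of $\Delta_n$ is the probability that $[t,t+s/M_n]$ contains no jump. Hence
\[
\frac1{M_n}\sum_{I\in\mathcal I_n}\big(M_n\lambda(I)-s\big)_+\ \longrightarrow\ \exp(-s)
\]
for all rational $s>0$, along a common set of density one. The left side is a convex function of $s$, so its right derivative converges to $-\exp(-s)$ at every $s>0$. This is (b).

The last assertion sharpens \cite[\S15]{Piv05}. Since $\Phi^{2^m}=1+\sigma^{2^m}$, we have $\Phi^{2^m}\mu_\alpha\{x_0=1\}\le2\,|2^m\alpha|$, where $2^m\alpha$ is taken in $\R/\Z$. At least half of the integers $j<2^m$ have at most $m/2$ binary digits equal to $1$. For these, $(1+u)^j$ has at most $2^{m/2}$ terms, so
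\[
\Phi^{2^m+j}\mu_\alpha\{x_0=1\}\le2^{m/2+1}\,|2^m\alpha| .
\]
Thus (a) fails if, for some $\tau>1/2$, we have $|2^m\alpha|<2^{-\tau m}$ for infinitely many $m$. For fixed $\tau$, the set of such $\alpha$ has dimension $1/(1+\tau)$ \cite{BF}. Now let $\tau\downarrow1/2$.
\end{proof}

\noindent\emph{Remark.} The badly approximable numbers have dimension $1$ \cite{Jar}. So (a) and (b) also hold for a full-dimensional set of slopes with bounded partial quotients.

\section[Powers of a Linear Cellular Automaton]{Powers of a Linear Cellular Automaton\protect\footnote{Sections \ref{S:digits}--\ref{S:array} supply the tools for \S\ref{S:proof}. They do not use \S\ref{S:main} or \S\ref{S:sturm}, apart from the definition of a sparse family.}}\label{S:digits}

Let $\rho\geq1$ be the largest norm of a point of $\supp\varphi$.

\begin{lemma}\label{L:AP}
There is $r\ge1$ such that $\dB:=\supp\varphi^r$ contains a progression $b_0,b_0+v_0,\dots,b_0+Lv_0$ with $v_0\ne0$ and $2^L>|\dB|$.
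\end{lemma}

\begin{proof}
The convex hull of $\supp\varphi$ has an edge (possibly the whole hull). Choose a linear form whose minimum over the hull is attained exactly on this edge. The terms of $\varphi$ which minimize the form sum to $u^{\ell}\psi(u^v)$, where $v\ne0$, and $\psi\in\sA[x]$ is nonconstant with $\psi(0)\ne0$. The terms of $\varphi^r$ which minimize it then sum to $u^{r\ell}\psi(u^v)^r$.

Since $x$ is a unit in the finite ring $\sA[x]/(\psi)$, we can write $1-x^T=\psi\tilde\psi$ with $T\geq1$. Here $\deg\tilde\psi<T$ and $\psi(0)\tilde\psi(0)=1$. If $r=p^k-1$, then
\[
\psi(x)^r=\frac{\psi(x^{p^k})}{\psi(x)}\equiv\psi(0)\,\tilde\psi(x)\,(1+x^T+x^{2T}+\cdots)\pmod{x^{p^k}} .
\]
So $x^{iT}$ has coefficient $1$ in $\psi^r$ whenever $0\le iT\le r$. This gives a progression with $L=\lfloor r/T\rfloor$. Since $|\dB|\le(2\rho r+1)^D$, any large $k$ will do.
\end{proof}

Fix such an $r$, and define
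\[
B=|\dB|\geq2,\qquad \dB^+=\dB+\dB-\dB\supset\dB,\qquad \dD=(\dB^+-\dB^+)\setminus\{0\}.
\]
Every $v\in\dD$ has $\|v\|\le6\rho r$. Choose $g$ with $p^g>14\rho r$, and put
\[
Q=p^{2g},\qquad h_w=p^gQ^w\quad(w\ge0).
\]
Fix $f\neq 0$, and choose $w_0$ so that all points of $\supp f$ have norm at most $Q^{w_0}$. Of all these constants, only $w_0$ depends on $f$.

Write $n=\sum_wn_wQ^w$ in base $Q$. A position $w\ge w_0$ is \emph{blank} in $n$ if $n_w=0$, and \emph{marked} if $n_w=rp^g$. Adding $rh_w$ to $n$ turns a blank position $w$ into a marked one, and changes no other digit. As in \cite{PY1}, gaps in the digits of $n$ give $S_n$ a product structure. We also need to track the \emph{additive energy}
\[
\sE(A)=\#\{(\ell_1,\ell_2,\ell_3,\ell_4)\in A^4:\ \ell_1+\ell_2=\ell_3+\ell_4\}\ \le\ |A|^3 .
\]

\begin{lemma}\label{L:blank}
{\bf(a)} Let $w$ be blank in $n$, and let $n'=n+rh_w$. Then
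\[
S_{n'}=\bigsqcup_{b\in\dB}(S_n+h_wb),\qquad f_{n'}(\ell+h_wb)=f_n(\ell)\,\varphi^r(b)\quad(\ell\in S_n,\ b\in\dB),
\]
and $\sE(S_{n'})=\sE(S_n)\,\sE(\dB)$.

{\bf(b)} For fixed $v\in\dD$, the sets $S_n+h_wv$, with $w$ blank in $n$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $w$ be blank, and write $n=n^-+Q^{w+1}n^+$ with $0\le n^-<Q^w$. Then $f_n=f\varphi^{n^-}\cdot\varphi^{n^+}(u^{Q^{w+1}})$. So each point of $S_n$ is congruent modulo $Q^{w+1}$ to a vector of norm at most $2\rho Q^w$. It follows that
\begin{equation}\label{E:gap}
\ell_1+\ell_2-\ell_3-\ell_4+h_wv\not\equiv0\pmod{Q^{w+1}}\qquad(\ell_i\in S_n,\ v\in\dD).
\end{equation}
Indeed, the left side is congruent to a vector whose norm is at least $(p^g-8\rho)Q^w>0$, and at most $(8\rho+6\rho rp^g)Q^w<Q^{w+1}$.

Now $f_{n'}=f_n\cdot\varphi^r(u^{h_w})$, because $h_w$ is a power of $p$. By (\ref{E:gap}) with $\ell_2=\ell_4$, no two terms of this product overlap. By (\ref{E:gap}) in general, any additive quadruple in $S_{n'}$ splits into one in $S_n$ and one in $\dB$. This proves (a). For (b), note that $h_{w'}\equiv0\pmod{Q^{w+1}}$ when $w'>w$, and apply (\ref{E:gap}) again.
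\end{proof}

From now on $N=Q^m$, and when $n<N$ we consider only positions $w_0\le w<m$. We call $n<N$ \emph{regular} if it has at least $m/(2Q)$ blank positions and at least $m/(2Q)$ marked positions. By the law of large numbers, all but $o(N)$ of the integers $n<N$ are regular.

We have $\sE(\dB)<B^3$, since a finite nonempty subset of $\Lat$ is not invariant under a nonzero translation. Apply Lemma \ref{L:blank}(a) once for each marked position. This yields $\gamma\in(0,1]$, depending only on $\Phi$, such that
\begin{equation}\label{E:regular}
M_n\ge2^{m/(2Q)}\quad\text{and}\quad\sE(S_n)\le N^{-\gamma}M_n^3\qquad\text{for all regular }n<N .
\end{equation}

The next lemma says that marking a few random positions does not disturb a random time.

\begin{lemma}\label{L:resample}
Fix $R\ge1$. Choose $n<N$ uniformly at random. Then choose $w_1,\dots,w_R$ independently and uniformly among the blank positions of $n$, if there are any. With probability $1-o(1)$ as $m\to\infty$, these positions exist and are distinct. The law of
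\[
n^*=n+r(h_{w_1}+\dots+h_{w_R})
\]
is within $o(1)$ of the uniform law on $[0,N)$ in total variation.
\end{lemma}

\begin{proof}
Suppose $n'<N$ has $s$ marked and $z$ blank positions. The probability that the $w_i$ are distinct and $n^*=n'$ is
\[
\frac1N\cdot\frac{s(s-1)\cdots(s-R+1)}{(z+R)^R}.
\]
For all but $o(N)$ values of $n'$, both $s$ and $z$ are $(1+o(1))m/Q$, and then this probability is $(1+o(1))/N$. Both assertions follow.
\end{proof}

\section{Pair Correlations}\label{S:pair}

For a finite set $A\subset\Lat$ and a measurable set $E\subset\Tor$, define
\[
V_{A,E}(t)=\sum_{\ell\in A}\one_E(t+\ell\cdot\alpha),\qquad
\Err(A,E;\alpha)=\int_\Tor V_{A,E}(V_{A,E}-1)\,d\lambda-|A|(|A|-1)\lambda(E)^2 .
\]
The mean of $V=V_{A,E}$ is $\overline V=|A|\lambda(E)$, and
\begin{equation}\label{E:var}
\int V(V-1)\,d\lambda\le\overline V^2+|\Err(A,E;\alpha)|,\qquad
\int(V-\overline V)^2\,d\lambda\le\overline V+|\Err(A,E;\alpha)| .
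\end{equation}
Aistleitner, Larcher and Lewko \cite{ALL} showed that a power saving in additive energy controls such errors when $E$ is an interval, and used this to bound the dimension of the exceptional set. We need a version for arbitrary measurable $E$. The passage to an infinite-dimensional torus in the proof is familiar from the theory of dilated functions; see \cite{ABS}.

\begin{lemma}\label{L:err}
Suppose $A$ has diameter at most $H$, where $H\ge1$.

{\bf(a)} For each integer $k\ge2$, there is a constant $C_k$, depending only on $k$, such that
\[
\int_{\Tor^D}|\Err(A,E;\alpha)|^2\,d\alpha\ \le\ C_k\,H^{1/k}\,\sE(A)\,\lambda(E)^{3-1/k}.
\]

{\bf(b)} If $\one_E$ has perimeter at most $C$, then $\Err(A,E;\cdot)$ has Lipschitz constant $O(C|A|^2H)$.
\end{lemma}

\begin{proof}
Let $a(d)$ be the number of pairs in $A^2$ with difference $d$. Then
\[
\Err(A,E;\alpha)=\sum_{d\ne0}a(d)\Big[\lambda\big(E\cap(E-d\cdot\alpha)\big)-\lambda(E)^2\Big].
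\]
Part (b) follows, since $y\mapsto\lambda(E\cap(E-y))$ is $C$-Lipschitz. For (a), let $*$ denote Dirichlet convolution.

\Claim{1}{Let $x,y$ be nonnegative summable sequences on the positive integers, with $x$ supported in $[1,H]$. Then $\|x*y\|_2^2\le C_k'H^{1/k}\|x\|_2^2\,\|y\|_1^{2/k}\|y\|_2^{2-2/k}$.}

Take Fourier transforms on the discrete multiplicative group $\mathbb Q_{>0}$, and integrate over its compact dual. H\"older's inequality gives
\[
\|x*y\|_2^2=\int|\hat x|^2|\hat y|^2\le\Big(\int|\hat x|^{2k}|\hat y|^2\Big)^{1/k}\Big(\int|\hat y|^2\Big)^{1-1/k}\le\|x^{*k}\|_2^{2/k}\,\|y\|_1^{2/k}\,\|y\|_2^{2-2/k}.
\]
By the divisor bound, an integer not exceeding $H^k$ has $O_k(H)$ ordered factorizations into $k$ factors. So Cauchy--Schwarz gives $\|x^{*k}\|_2^2=O_k(H\|x\|_2^{2k})$.
\eclaim

Let $s(\xi)=|\widehat{\one_E}(\xi)|^2$ for $\xi\in\Z^K$. Then $s\le\lambda(E)^2$ and $\sum_\xi s(\xi)=\lambda(E)$, while $\sum_da(d)^2=\sE(A)$. We have
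\[
\Err(A,E;\alpha)=\sum_{d\ne0}\sum_{\xi\ne0}a(d)\,s(\xi)\,\ee\big(\xi\cdot(d\cdot\alpha)\big).
\]
As a function of $\alpha$, the term $(d,\xi)$ has frequency $d\otimes\xi\in\Z^{D\times K}$. Write $d=id_0$ and $\xi=j\xi_0$, with $i,j\ge1$ and $d_0,\xi_0$ primitive. The frequency determines $ij$, and it determines $(d_0,\xi_0)$ up to a simultaneous change of sign. Put $a_{d_0}(i)=a(id_0)$ and $s_{\xi_0}(j)=s(j\xi_0)$. Parseval's identity gives
\[
\int|\Err(A,E;\alpha)|^2\,d\alpha\le2\sum_{d_0,\xi_0}\|a_{d_0}*s_{\xi_0}\|_2^2 .
\]
Since $\|s_{\xi_0}\|_2^2\le\lambda(E)^2\|s_{\xi_0}\|_1$ and $\|s_{\xi_0}\|_1\le\lambda(E)$, Claim 1 bounds each summand by
\[
C_k'H^{1/k}\,\|a_{d_0}\|_2^2\ \lambda(E)^{2-1/k}\,\|s_{\xi_0}\|_1 .
\]
Now sum over $d_0$ and $\xi_0$.
\end{proof}

Fix $f\ne0$, a sparse family $(Z_M)$, and $R\ge1$. Given a regular $n<N$, put $Z=Z_{B^RM_n}$. For $v\in\dD$ and $s\in\sA^\times$, put
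\[
A_{v,s}=\bigsqcup_{w\text{ blank in }n}\big(\{\ell:f_n(\ell)=s\}+h_wv\big).
\]
This union is disjoint by Lemma \ref{L:blank}(b). The errors we need to control are
\[
\Err_{m,n}(\alpha)=\big|\Err(S_n,\{Z\ne0\};\alpha)\big|+\sum_{v\in\dD}\ \sum_{s,c\in\sA^\times}\big|\Err(A_{v,s},\{Z=c\};\alpha)\big| .
\]
Let $F_m(\alpha)=N^{-1}\sum_n\Err_{m,n}(\alpha)$, where the sum runs over all regular $n<N$.

\begin{prop}\label{P:pair}
There is a null set $\bX_R\subset\Tor^D$ outside which $F_m(\alpha)\to0$. If the $Z_M$ have uniformly bounded perimeter, then we can take $\dim\bX_R\le DK-\delta$, where $\delta=\gamma/(16D+16)$.
\end{prop}

\begin{proof}
Let $(A,E)$ be any of the boundedly many pairs occurring in $\Err_{m,n}$. Then $A$ has diameter $O(N)$, and $\lambda(E)\le\Lambda/M_n$, and $M_n=O(N^D)$. Also, $A$ is a disjoint union of at most $m$ translates of a subset of $S_n$. Since $\sE(A)^{1/4}$ is the $L^4$ norm of $\widehat{\one_A}$, we get $\sE(A)\le m^4\sE(S_n)$. Choose $k>2(D+1)/\gamma$. Lemma \ref{L:err}(a) and (\ref{E:regular}) give
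\[
\int|\Err(A,E;\alpha)|^2\,d\alpha=O\big(m^4N^{-\gamma+(D+1)/k}\big)=O(N^{-\gamma/2}).
\]
Hence $\int F_m=O(N^{-\gamma/4})$, and the set $\{F_m>N^{-\gamma/8}\}$ has measure $O(N^{-\gamma/8})$. Let $\bX_R$ be the set of $\alpha$ such that $F_m(\alpha)>2N^{-\gamma/8}$ for infinitely many $m$. It is null by the Borel--Cantelli lemma.

If the perimeters are bounded, then $F_m$ has Lipschitz constant $O(m^2N^{2D+1})$, by Lemma \ref{L:err}(b). Divide $\Tor^D$ into cubes of side $N^{-(2D+2)}$. For large $m$, any cube which meets $\{F_m>2N^{-\gamma/8}\}$ lies inside $\{F_m>N^{-\gamma/8}\}$. So there are $O(N^{(2D+2)DK-\gamma/8})$ such cubes. For each $m_0$, these cubes, taken over all $m\geq m_0$, cover $\bX_R$. The dimension bound follows.
\end{proof}

\section{Exchangeable Arrays}\label{S:array}

In this section we use nothing about $\dB$ except the progression in Lemma \ref{L:AP}.

Let $\sC$ be a finite set of colours. Consider random variables $X_\omega^c$ with values in $\{0,1,2,\dots\}$, indexed by $c\in\sC$ and by points $\omega=(\omega_1,\dots,\omega_R)\in\Lat^R$. Write $X_\omega=(X_\omega^c)_{c\in\sC}$ and $|X_\omega|=\sum_cX_\omega^c$. We call $X$ an \emph{$R$-array} with \emph{intensities} $\eps_c\ge0$ and \emph{total intensity} $\eps=\sum_c\eps_c$ if the following hold.
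\begin{itemize}
\item[\bf(A1)] The law of $X$ is invariant under translations of $\Lat^R$, and under permutations of the $R$ coordinates.
\item[\bf(A2)] If $1\le i\le R$, $b\in\Lat$ and $\omega_i-b\in\dD$, then $\Ex\big[X_\omega^c\ \big|\ X_{\omega'}:\omega'_i=b\big]=\eps_c$.
\item[\bf(A3)] $\Ex\big[|X_\omega|(|X_\omega|-1)\big]\le\eps^2$.
\end{itemize}

\begin{prop}\label{P:array}
Fix $\sC$ and $\Lambda,\tau>0$, and let $R$ be large enough. Then for every $R$-array with $\eps B^R\le\Lambda$, and all complex numbers $z_\omega^c$ with $|z_\omega^c|\le1$,
\[
\Big|\ \Ex\prod_{\omega\in\dB^R}\prod_{c\in\sC}(z_\omega^c)^{X_\omega^c}\ -\ \exp\Big(\sum_{\omega\in\dB^R}\sum_{c\in\sC}\eps_c(z_\omega^c-1)\Big)\Big|\ \le\ \tau .
\]
\end{prop}

Condition (A2) will factorize the correlations of most tuples of points. The difficulty lies in the remaining tuples, such as four points of $\{0,1\}^R$ with sum zero modulo $2$. They are few, but they could be highly correlated. To exclude them, we use the next lemma. Call $(b_1,\dots,b_q)\in\dB^q$ an \emph{exit column} if there is $v\in\dB-\dB$ such that exactly one of $b_1+v,\dots,b_q+v$ lies outside $\dB$.

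\begin{lemma}\label{L:exit}
Let $q\ge3$. There is $\kappa>0$ with the following property. If $\pi$ is a probability measure on $\dB^q$, and each of its marginals on $q-1$ entries is within $\kappa$ of uniform, then the exit columns have $\pi$-measure at least $\kappa$.
\end{lemma}

\begin{proof}
By compactness, it suffices to show that the exit columns have positive measure when these marginals are exactly uniform. Suppose they have measure zero. With $v_0$ and $L$ as in Lemma \ref{L:AP}, let
\[
Y_k=\{b:\ b,\,b+v_0,\,\dots,\,b+kv_0\in\dB\}\qquad(0\le k\le L).
\]
These sets are nonempty. They decrease strictly, because $Y_{k+1}+v_0\subset Y_k$, so that a point of $Y_k$ which is extreme in the direction $v_0$ is not in $Y_{k+1}$. Since $kv_0\in\dB-\dB$ for $k\le L$, our assumption implies that, $\pi$-almost surely,
\[
\text{if $q-1$ of the entries $b_1,\dots,b_q$ lie in $Y_k$, then all of them do.}
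\]
Let $Y=Y_{k+1}$ and $Y'=Y_k$, and put $y=|Y|/B$ and $y'=|Y'|/B$. If $b_1\in Y'\setminus Y$ and $b_2,\dots,b_{q-1}\in Y$, then the last display forces $b_q\in Y'$ and $b_q\notin Y$. Hence
\[
\pi\{b_1\in Y'\setminus Y;\ b_2,\dots,b_{q-1}\in Y\}\ \le\ \pi\{b_1,b_q\in Y'\setminus Y;\ b_3,\dots,b_{q-1}\in Y\}.
\]
Each event involves only $q-1$ entries. So this reads $(y'-y)y^{q-2}\le(y'-y)^2y^{q-3}$, which means $y'\ge2y$. Therefore $B=|Y_0|\ge2^L$, contrary to Lemma \ref{L:AP}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:array}]
All estimates below are as $R\to\infty$, and are uniform in the array and in the numbers $z_\omega^c$. Say that $\omega$ is \emph{occupied} if $|X_\omega|\ge1$, and that a tuple is occupied if all its points are. For fixed $j\ge0$, let
\[
W_j=(\dB^+)^j\times\dB^{R-j}.
\]
Thus $W_0=\dB^R$, the sets $W_j$ increase with $j$, and $|W_j|=O_j(B^R)$.

Let $(\omega^1,\dots,\omega^q)$ be a tuple of points of $W_j$. Its $i$th \emph{column} is $(\omega^1_i,\dots,\omega^q_i)$. A column \emph{isolates} $\omega^k$ if all its entries except the $k$th are equal, and the $k$th is different. The tuple is \emph{triangular} if, for each $k<q$, some column of $(\omega^k,\dots,\omega^q)$ isolates $\omega^k$. In that case, $q-1$ applications of (A2) show that, for any function $\Theta\ge0$,
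\begin{equation}\label{E:tri}
\Ex\big[X^{c_1}_{\omega^1}\cdots X^{c_{q-1}}_{\omega^{q-1}}\,\Theta(X_{\omega^q})\big]=\eps_{c_1}\cdots\eps_{c_{q-1}}\ \Ex\,\Theta(X_{\omega^q}).
\end{equation}
In particular, a triangular $q$-tuple is occupied with probability at most $\eps^q$.

A $q$-tuple is \emph{typical} if each element of $\dB^q$ makes up a proportion of its columns which is within $R^{-1/3}$ of $B^{-q}$. For fixed $q$ and large $R$, a typical tuple has distinct points, and is triangular in every order. By Chebyshev's inequality, $W_j$ contains only $o(B^{qR})$ atypical $q$-tuples. Since $\eps B^R\le\Lambda$, it follows that
\begin{equation}\label{E:atyp}
\Ex\ \#\{\text{occupied $q$-tuples in $W_j$ which are triangular and atypical}\}=o(1).
\end{equation}

\Claim{1}{Let $V$ be the number of occupied points of $\dB^R$. Then $\Ex V^q=O(1)$ for each fixed $q$.}

For $A\subset\dB^R$, let $t_q(A)$ be the number of triangular $q$-tuples in $A$. We show by induction that
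\[
t_q(A)\ge\big(|A|B^{1-q}-1\big)_+^q .
\]
This is clear for $q=1$. For $q>1$, choose in each coordinate a symbol which is most frequent among the points of $A$. At most one point of $A$ has the chosen symbol in every coordinate. For any other $\omega\in A$, pick a coordinate where it does not. Let $A'$ be the set of points of $A$ which have the chosen symbol there, so that $|A'|\ge|A|/B$. Then $\omega$, followed by any triangular $(q-1)$-tuple in $A'$, is triangular. Hence $t_q(A)\ge(|A|-1)_+(|A|B^{1-q}-1)_+^{q-1}$, which completes the induction.

Now let $A$ be the set of occupied points. By (\ref{E:tri}), $\Ex\,t_q(A)\le(\eps B^R)^q\le\Lambda^q$.
\eclaim

\Claim{2}{Fix $q\ge2$ and $j\ge0$. With probability $1-o(1)$, every $q$-tuple of distinct occupied points of $W_j$ is typical.}

We use induction on $q$, for all $j$ at once. A pair of distinct points is triangular, so the case $q=2$ follows from (\ref{E:atyp}).

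Let $q\ge3$. By induction, we need only consider $q$-tuples all of whose $(q-1)$-subtuples are typical. If some column of such a tuple isolates one of its points, then it becomes triangular when that point is placed first, and (\ref{E:atyp}) applies. Otherwise, call the tuple \emph{degenerate}. Let $\sD$ be the event that $W_j$ contains an occupied degenerate $q$-tuple. We must show that $\Prob(\sD)=o(1)$.

\smallskip
\emph{Moving one point out of the box.}
For $i>j$ and $v\in\dB-\dB$, let $\sD_{i,v}$ be the event that $W_j$ contains an occupied degenerate tuple with
\[
\omega^1_i+v\notin\dB\qquad\text{and}\qquad\omega^2_i+v,\ \dots,\ \omega^q_i+v\in\dB .
\]
Apply Lemma \ref{L:exit} to the empirical distribution of the last $R-j$ columns of a degenerate tuple. For large $R$, at least $\kappa(R-j)$ of them are exit columns. Degeneracy does not depend on the order of the points, so
\[
\sum_{i>j}\sum_v\Prob(\sD_{i,v})\ge\kappa(R-j)\,\Prob(\sD).
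\]
By (A1), $\Prob(\sD_{i,v})$ does not depend on $i$. So there is a $v$ with $\Prob(\sD_{i,v})\ge\kappa B^{-2}\,\Prob(\sD)$ for all $i>j$.

Say that $\omega$ is \emph{attached} to $(\omega^2,\dots,\omega^q)$ if it agrees with these points in every coordinate where they all agree. In a degenerate tuple, $\omega^1$ is attached to the other points. This relation is preserved by translations. Fix an integer $J\ge1$. For $j<i\le j+J$, let $\sF_i$ be the event that there exist
\begin{itemize}
\item distinct occupied points $\omega^2,\dots,\omega^q\in W_j$, and
\item an occupied point $\omega\in W_{j+J}$ attached to them, such that $i$ is the only coordinate greater than $j$ in which the entry of $\omega$ is outside $\dB$.
\end{itemize}
Translation by $v$ in coordinate $i$ carries any tuple allowed in $\sD_{i,v}$ to one allowed in $\sF_i$. So (A1) gives
\begin{equation}\label{E:lower}
\Prob(\sF_i)\ \ge\ \Prob(\sD_{i,v})\ \ge\ \kappa B^{-2}\,\Prob(\sD)\qquad(j<i\le j+J).
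\end{equation}

\emph{Only boundedly many points are attached.}
Let $\sG$ be the event that every $(q-1)$-tuple of distinct occupied points of $W_{j+J}$ is typical. By induction, $\Prob(\sG)=1-o(1)$. Assume that $\sG$ holds. Fix distinct occupied points $\omega^2,\dots,\omega^q\in W_j$ and a symbol $b\in\dB$. We measure sets of coordinates by their proportion in $\{1,\dots,R\}$. The set
\[
I_0=\{i:\ \omega^2_i=\dots=\omega^q_i=b\}
\]
has proportion $B^{1-q}+o(1)$. For each occupied $\omega\in W_{j+J}\setminus W_j$ attached to $(\omega^2,\dots,\omega^q)$, let
\[
I(\omega)=\{i:\ \omega_i=b,\text{ and }\omega^k_i=b\text{ for }4\le k\le q\}\ \supset\ I_0 .
\]
The tuple $(\omega,\omega^3,\dots,\omega^q)$ is typical, so $I(\omega)$ has proportion $B^{2-q}+o(1)$. If $\omega'$ is another such point, then $(\omega,\omega',\omega^4,\dots,\omega^q)$ is typical, so $I(\omega)\cap I(\omega')$ has proportion $B^{1-q}+o(1)$. Thus the sets $I(\omega)\setminus I_0$ have proportion at least $B^{1-q}-o(1)$, while their pairwise intersections have proportion $o(1)$. For large $R$, there are therefore at most $B^{q-1}$ such points $\omega$.

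Different events $\sF_i$ require different points $\omega$. So on $\sG$, the number of events $\sF_i$ which occur is at most $B^{q-1}$ times the number of typical occupied $(q-1)$-tuples in $W_j$. By (\ref{E:tri}),
\[
\sum_{j<i\le j+J}\Prob(\sF_i\cap\sG)\ \le\ B^{q-1}\big(\eps|W_j|\big)^{q-1}\ \le\ C,
\]
where $C$ depends on $q,j,\dB,\Lambda$, but not on $J$ or $R$. Comparing this with (\ref{E:lower}) gives
\[
\Prob(\sD)\le\frac{CB^2}{\kappa J}+o(1).
\]
Since $J$ is arbitrary, $\Prob(\sD)=o(1)$.
\eclaim

We finish by inclusion--exclusion. For $\omega\in\dB^R$, put
\[
\psi_\omega=\prod_c(z_\omega^c)^{X_\omega^c}-1,\qquad
\tilde\psi_\omega=\sum_c(z_\omega^c-1)X_\omega^c,\qquad
y_\omega=\sum_c(z_\omega^c-1)\eps_c .
\]
Then $|\psi_\omega|\le2$, and $\psi_\omega=\tilde\psi_\omega$ when $|X_\omega|\le1$. So $|\psi_\omega|$ and $|\tilde\psi_\omega|$ are at most $2|X_\omega|$, and
\[
|\psi_\omega-\tilde\psi_\omega|\le3|X_\omega|(|X_\omega|-1).
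\]
Suppose $(\omega^1,\dots,\omega^q)$ is triangular in every order. Replace the factors $\psi_{\omega^k}$ by $\tilde\psi_{\omega^k}$ one at a time. Using (\ref{E:tri}) and (A3), we get
\[
\Ex\prod_k\psi_{\omega^k}=\Ex\prod_k\tilde\psi_{\omega^k}+O(\eps^{q+1})=\prod_ky_{\omega^k}+O(\eps^{q+1}).
\]
This covers single points and all typical tuples. For $q\geq2$, the atypical tuples of distinct points contribute at most $2^qV^q$ to $\sum\prod_k|\psi_{\omega^k}|$, and they contribute nothing outside an event of probability $o(1)$, by Claim 2. By Claim 1 and Cauchy--Schwarz, their expected contribution is $o(1)$.

Let $\Sigma_q$ denote the $q$th elementary symmetric polynomial. Since $|y_\omega|\le2\eps$ and $\eps=o(1)$, we have shown that, for each fixed $q$,
\begin{equation}\label{E:sym}
\Ex\,\Sigma_q(\psi)=\frac1{q!}\Big(\sum_\omega y_\omega\Big)^q+o(1),\qquad
\Ex\,\Sigma_q(|\psi|)\le\frac{(2\Lambda)^q}{q!}+o(1).
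\end{equation}
Now order $\dB^R$ linearly, and group its subsets of size at least $q$ by their $q$ least elements. This gives
\[
\prod_\omega(1+\psi_\omega)-\sum_{k<q}\Sigma_k(\psi)=\sum_{\omega^1<\dots<\omega^q}\psi_{\omega^1}\cdots\psi_{\omega^q}\prod_{\omega>\omega^q}(1+\psi_\omega).
\]
Since $|1+\psi_\omega|\le1$, the right side has modulus at most $\Sigma_q(|\psi|)$. Take expectations and apply (\ref{E:sym}), letting first $R\to\infty$ and then $q\to\infty$. As $|\sum_\omega y_\omega|\le2\Lambda$, we obtain $\Ex\prod_\omega(1+\psi_\omega)=\exp(\sum_\omega y_\omega)+o(1)$.
\end{proof}

\section{The Poisson Law}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:poisson}]
Let $\bX=\bigcup_R\bX_R$, with $\bX_R$ as in Proposition \ref{P:pair}. This set has the required size. Fix $\alpha\notin\bX$ and a weight $\theta$, and note that $|\Delta_n|\le2$. Suppose that $\Delta_n$ does not tend to $0$ in density. Then there is $\tau>0$ such that
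\[
\frac1N\sum_{n<N}|\Delta_n|^2>5\tau\qquad\text{for infinitely many }m .
\]
Choose $R$ as in Proposition \ref{P:array}, for the colour set $\sC=\sA^\times\times\{1,2\}$ and the constants $2\Lambda$ and $\tau$. (We may assume $\Lambda>0$, since otherwise $\Delta_n=0$.)

We have $F_m(\alpha)\to0$. So all but $o(N)$ of the integers $n<N$ are regular and satisfy $\Err_{m,n}(\alpha)\le F_m(\alpha)^{1/2}$. By Lemma \ref{L:resample}, there is a sequence of values $m\to\infty$, and for each of them a regular $n=n(m)$, such that
\begin{equation}\label{E:bad}
\Err_{m,n}(\alpha)\to0\qquad\text{and}\qquad\Ex_w\big[\,|\Delta_{n^*}|^2\,;\ w_1,\dots,w_R\text{ distinct}\,\big]\ge4\tau .
\end{equation}
Here $n$ is fixed, $w=(w_1,\dots,w_R)$ consists of independent uniform blank positions of $n$, and $n^*$ is as in Lemma \ref{L:resample}.

Let $Z=Z_{B^RM_n}$, and let $t_1,t_2$ be uniform points of $\Tor$, independent of each other and of $w$. For $\omega\in\Lat^R$ and $(c,k)\in\sC$, define
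\[
X_\omega^{(c,k)}=\#\Big\{\ell\in S_n:\ f_n(\ell)\,Z\Big(t_k+\big(\ell+\textstyle\sum_ih_{w_i}\omega_i\big)\cdot\alpha\Big)=c\Big\}.
\]
Its mean is $\eps_{(c,k)}=\sum_{\ell\in S_n}\lambda\{f_n(\ell)Z=c\}$. The sum of these means over $\sC$ is
\[
\eps=2M_n\,\lambda\{Z\ne0\}\le2\Lambda B^{-R}.
\]
Given $w$, the number $|X_\omega|$ is a sum of two independent copies of $V_{S_n,\{Z\ne0\}}$, each with mean $\eps/2$. So (\ref{E:var}) gives
\begin{equation}\label{E:second}
\Ex\big[|X_\omega|(|X_\omega|-1)\big]\le\eps^2+2\Err_{m,n}(\alpha).
\end{equation}
In particular, the variables $X_\omega^{(c,k)}$ are bounded in $L^2$ as $m\to\infty$. After passing to a subsequence, we may assume that the means converge, and that $X$ converges in finite-dimensional distributions.

\Claim{1}{The limit is an $R$-array, whose intensities are the limits of the means $\eps_{(c,k)}$.}

Property (A1) holds before the limit. Indeed, permuting coordinates permutes the $w_i$. Translating $\omega$ moves $t_1$ and $t_2$ by an amount which depends only on $w$, and this preserves the law of $(t_1,t_2,w)$. Property (A3) follows from (\ref{E:second}) and Fatou's lemma.

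To prove (A2), we may assume by (A1) that $b=0$, so that $v:=\omega_i\in\dD$. Let $\Upsilon$ be a bounded function of finitely many $X_{\omega'}$ with $\omega'_i=0$. Before the limit, $\Upsilon$ does not depend on $w_i$. Let $z\ge m/(2Q)$ be the number of blank positions of $n$. The average of $X_\omega^{(c,k)}$ over $w_i$ is
\[
\frac1z\sum_{s\in\sA^\times}V_{A_{v,s},\,\{Z=c/s\}}(t'),\qquad\text{where }t'=t_k+\sum_{i'\ne i}h_{w_{i'}}\omega_{i'}\cdot\alpha .
\]
The point $t'$ is uniform on $\Tor$. So this average has mean $\eps_{(c,k)}$. By (\ref{E:var}), its standard deviation is at most
\[
\frac pz\big(z\Lambda+\Err_{m,n}(\alpha)\big)^{1/2}\ \longrightarrow\ 0 .
\]
Hence $\Ex\big[\Upsilon\cdot(X_\omega^{(c,k)}-\eps_{(c,k)})\big]\to0$. The $L^2$ bound gives uniform integrability, so the corresponding expectation for the limit is zero. This is (A2).
\eclaim

For $\omega\in\dB^R$, let $\beta_\omega=\prod_i\varphi^r(\omega_i)\in\sA^\times$. Define
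\[
\Psi_k=\prod_{\omega\in\dB^R}\prod_{c\in\sA^\times}\theta(\beta_\omega c)^{X_\omega^{(c,k)}},\qquad
Y=\exp\Big(\sum_{\omega\in\dB^R}\sum_{c\in\sA^\times}\eps_{(c,1)}\big(\theta(\beta_\omega c)-1\big)\Big),
\]
and note that $|Y|\le1$. Suppose the $w_i$ are distinct. By $R$ applications of Lemma \ref{L:blank}(a), each point of $S_{n^*}$ is uniquely of the form $\ell+\sum_ih_{w_i}\omega_i$, with $\ell\in S_n$ and $\omega\in\dB^R$, and the coefficient of $f_{n^*}$ there is $f_n(\ell)\beta_\omega$. In particular $M_{n^*}=B^RM_n$, so that $Z=Z_{M_{n^*}}$. Therefore
\[
\Delta_{n^*}=\Ex[\Psi_1\mid w]-Y .
\]
Given $w$, the variables $\Psi_1$ and $\Psi_2$ are independent and identically distributed. So (\ref{E:bad}) implies
\[
4\tau\ \le\ \Ex_w\big|\Ex[\Psi_1\mid w]-Y\big|^2\ =\ \Ex\big[\Psi_1\overline{\Psi_2}\big]-2\operatorname{Re}\big(\overline Y\,\Ex\Psi_1\big)+|Y|^2 .
\]
Each $\Psi_k$ is a fixed bounded function of finitely many entries of $X$, so this inequality passes to the limit. For the limit array, Proposition \ref{P:array} gives
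\[
\big|\Ex[\Psi_1\overline{\Psi_2}]-|Y|^2\big|\le\tau\qquad\text{and}\qquad|\Ex\Psi_1-Y|\le\tau .
\]
(For the second estimate, take $z_\omega^{(c,2)}=1$.) Hence $4\tau\le3\tau$, a contradiction.
\end{proof}

\noindent{\sc Questions:} (a) Our argument does not decide any prescribed rotation, such as the golden mean. Is the Fibonacci measure randomized by $1+\sigma$? Arithmetic enters only through the condition $F_m(\alpha)\to0$ of Proposition \ref{P:pair}, so it would suffice to verify that pair correlation estimate.

(b) For $1+\sigma$, the Sturmian slopes which are not randomized form a set whose dimension lies in $[2/3,1)$. Is the dimension exactly $2/3$?

(c) Does Theorem \ref{T:main} extend to all abelian cellular automata without solitons, in the sense of \cite{HST}?

\end{document}
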